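# Hierarchical Agglomerative Clustering in Near-Logarithmic Rounds

Claude

*Autonomous unpublished manuscript*

## Abstract

The cost of running hierarchical agglomerative clustering (HAC) on many machines is governed by the number of communication rounds. For $(1+\epsilon)$-approximate average-linkage HAC, the ParHAC algorithm takes $O(\log^3 n)$ rounds, and its authors asked whether this can be reduced. We give a massively parallel algorithm that takes $\log n\cdot\mathrm{poly}(\log\log n)$ rounds, using $n/\mathrm{polylog}(n)$ memory per machine and near-linear total memory. It applies to similarity graphs and to arbitrary metrics of polynomial aspect ratio. If clustering stops at a constant fraction of the largest similarity, the number of rounds is only $\mathrm{poly}(\log\log n)$. We also show that without a bound on the aspect ratio, every constant approximation is $\mathsf P$-hard.

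## 1 Introduction

HAC builds a hierarchy over $n$ points by repeatedly uniting the two most similar clusters. Under *average linkage*, the similarity of two clusters is the mean similarity of their points. The exact algorithm is $\mathsf P$-complete [1]. Work on scaling it therefore allows a *$(1+\epsilon)$-approximation* [7], in which any pair within a factor $1+\epsilon$ of the best pair may be merged.

Dhulipala, Eisenstat, Łącki, Mirrokni and Shi [1] showed that this relaxation admits a parallel algorithm. Their ParHAC algorithm divides the similarities into $O(\log n)$ geometric layers. Each layer takes $O(\log n)$ outer rounds, and each outer round takes $O(\log n)$ inner rounds. They left open whether the round complexity can be lowered for distributed use. The later TeraHAC algorithm [3] needs few rounds in experiments, but comes with no bound on their number.

A faster matching routine would shorten the inner rounds of ParHAC, but not the outer ones. An outer round enlarges the largest cluster by at most a constant factor, so even one layer of a clique takes $\Omega(\log n)$ of them. To do better, a machine must perform many successive doublings of cluster size without communicating.

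### 1.1 Our Contributions

We process a layer in $\mathrm{poly}(\log\log n)$ rounds of the massively parallel computation (MPC) model, an exponential improvement over the $O(\log^2 n)$ rounds of ParHAC. Throughout, $\epsilon\in(0,1]$ and $C\ge0$ are arbitrary constants.

**Theorem 1.1.** *Let $G$ be a similarity graph with $n$ vertices, $m$ edges and largest weight $\mathcal W_{\max}$, and let $0<\tau\le\mathcal W_{\max}$. With high probability, $(1+\epsilon)$-approximate average-linkage HAC can be run on $G$ until all similarities are below $\tau$ in*
$$O\big((1+\log(\mathcal W_{\max}/\tau))\cdot(\log\log n)^7\big)$$
*MPC rounds. The algorithm uses $O(n/\log^C n)$ words per machine, $\tilde O(m+n)$ words in total, and polynomial local time. For polynomial aspect ratio, it computes the whole dendrogram in $O(\log n\cdot(\log\log n)^7)$ rounds.*

Stopping at a threshold is common in practice; TeraHAC, for example, is evaluated with threshold $0.01$ [3]. Our algorithm also handles the classical setting, where the input is a distance matrix.

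**Theorem 1.2.** *For any $n$-point metric of polynomial aspect ratio, a $(1+\epsilon)$-approximate average-linkage dendrogram can be computed with high probability in $O(\log n\cdot(\log\log n)^7)$ MPC rounds, with $O(n/\log^C n)$ words per machine and $\tilde O(n^2)$ words in total.*

Both ParHAC and our algorithm pay for the aspect ratio. We show that approximation alone does not make HAC parallelizable.

**Theorem 1.3.** *For every constant $\alpha\ge1$, $\alpha$-approximate average-linkage HAC on graphs with exponentially large weights is $\mathsf P$-hard.*

Our round bounds do not extend to machines with $n^{\delta}$ memory for $\delta<1$, where ParHAC still applies. We also do not prove that the remaining factor $\log n$ is necessary.

### 1.2 Graph-Based HAC and the MPC Model

For disjoint vertex sets $A,B$, the similarity $\mathcal W(A,B)$ is the total edge weight between them divided by $|A||B|$. An $\alpha$-approximate run starts from singletons. Each merge joins two clusters whose similarity is at least $1/\alpha$ times the current maximum, and the run ends when no positive similarity remains. The merges form the *dendrogram*. The *aspect ratio* is the largest edge weight divided by the smallest. For metrics, each merge must have average distance at most $\alpha$ times the current minimum.

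If $A$ and $B$ are unions of smaller clusters, then $\mathcal W(A,B)$ is a weighted average of the similarities of the smaller pairs. So merging never increases the largest similarity, nor the number of pairs above a given threshold.

In the MPC model [13], machines compute in synchronous rounds. Each stores, sends and receives $O(S)$ words per round, and we take $S=n/\log^C n$. A sum of weights is assumed to fit in a word. Sorting and aggregation take $O(1)$ rounds [14], and hence so does recomputing all similarities after a batch of merges. Logarithms are base 2, and $n$ is sufficiently large in terms of $\epsilon$ and $C$.

### 1.3 Related Works

Approximate average linkage takes near-linear sequential time [2]. Affinity clustering [4] and SCC [5] use few rounds but do not approximate HAC. RAC [6] is exact but may take linearly many rounds. Exact average linkage is $\mathsf{CC}$-hard even on trees [8], and parallel algorithms for centroid and Ward's linkage are known in low dimensions [9]. To our knowledge, the $O(\log^3 n)$ rounds of ParHAC are the best published bound for our problem.

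We take geometric layering and capacitated merging from [1]. Compressing rounds by a random vertex partition was developed for matchings by Czumaj et al. [10]. The closest technique to ours is that of Behnezhad, Hajiaghayi and Harris [11], who run random greedy matching on each part and analyze it with the Efron–Stein inequality. Lemma 2.5 adapts their idea to a process that contracts the graph as it runs. The metric case uses a stopping-time argument in the style of John and Nirenberg [17].

## 2 Massively Parallel Approximate HAC

Let $\Lambda=\lceil\log\log n\rceil$ and $\eta=\epsilon^2/10^5$. A *layer* starts with largest similarity $U$ and ends when no similarity exceeds $(1-\eta)U$. Our plan is to keep only the pairs above a threshold $\theta$, distribute them among machines, and let each machine merge on its own. There are three obstacles.

**Pairs just below the threshold.** These pairs affect later similarities, but there may be too many of them to store. We avoid needing them by merging only clusters that are almost completely joined above the threshold.

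The *threshold graph* $H$ has the current clusters as its *nodes*, and an edge for each pair with similarity above $\theta$. While $H$ is being processed it stays fixed, and we call the resulting unions of nodes *groups*. Sizes always count vertices of $G$. The *density* of disjoint groups $A,B$ is
$$d(A,B)=\sum_{a\in A,\ b\in B,\ ab\in H}\frac{|a||b|}{|A||B|}.$$
The pair is *dense* if $d\ge1-\eta$, and *close* if $d\ge1-2\eta$. Merging it is *safe* if $d\ge1-3\eta$. Since $\mathcal W(A,B)\ge\theta\, d(A,B)$, safe merges respect the approximation guarantee.

The procedure Contract makes safe merges and leaves few dense pairs. Algorithm 1 repeats it $\Lambda$ times, which also thins out the pairs that are not dense. Here $M$ bounds the number of edges of $H$, and for a small constant $c_0>0$,
$$M'=\begin{cases}0&\text{if } M\le S,\\ S&\text{if } S<M<2^{\Lambda^3}S,\\ M\,(M/S)^{-c_0/\Lambda^2}&\text{otherwise.}\end{cases}$$

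> **Algorithm 1: Layer**
> 1. Let $U$ be the largest similarity. Set $\theta=(1-2\eta)U$ and $M=m$.
> 2. While $M>0$, perform a *phase*:
>    - Repeat $\Lambda$ times: build the threshold graph $H$ and call Contract$(H,M)$.
>    - Increase $\theta$ by $\eta U/\Lambda^4$ and replace $M$ by $M'$.

**Pairs across machines.** Machines that each finish their own part may still leave many dense pairs between parts. We show that this does not happen if the local procedure has low *sensitivity*, meaning that one extra input group changes few output groups.

**Unequal sizes.** A large group may have to absorb many small ones at once, which amplifies sensitivity. We schedule such steps so that the more they amplify, the more rarely they occur.

Fix an integer constant $\kappa_0\ge2$ with $\eta2^{\kappa_0}\ge2\kappa_0$. Let $K_0=2^{\kappa_0}$ and $K_{j+1}=K_j^2$. Let $J$ be least with $K_J\ge n$, so that $2^J\le\log n$. Let $g=96\log n$.

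Algorithm 2 handles pairs whose size ratio lies between $K^3$ and $K^8$. Large groups (*bins*) absorb small groups (*items*). An assignment of items to bins for which they are eligible is *saturating* if two conditions hold for each bin and each of its open classes, of capacity $t$:

- the class receives at most $t$ items;
- it receives at least $t/4$ items if an eligible item of that class is left unassigned.

> **Algorithm 2: Sweep$(K)$, where $K=2^\kappa$**
> 1. Give each group the *level* $\ell(A)=\lfloor\log_K|A|\rfloor$. A bin keeps its level when it absorbs items.
> 2. For $\delta=3,\dots,8$ and $\pi=0,1$, perform a *pass*:
>    - Groups with $|A|\ge K^{\ell(A)+2}$ sit out. Each other group is a bin if $\lfloor\ell(A)/\delta\rfloor\equiv\pi\pmod2$, and an item otherwise.
>    - The *class* of an item $B$ is $\lfloor\log|B|\rfloor$. A bin of level $\ell\ge\delta$ *opens* the $2\kappa$ classes $c$ with $(\ell-\delta)\kappa\le c<(\ell-\delta+2)\kappa$.
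>    - Repeat the following *step* $T$ times:
>      - Item $B$ is *eligible* for bin $A$ if $\ell(B)=\ell(A)-\delta$, the two are close, and the class of $B$ is open at $A$.
>      - A bin $A$ with $o$ open classes gives each open class $c$ the capacity $t=\lfloor\eta|A|/(o\,2^{c+1})\rfloor$.
>      - Find a saturating assignment, and merge each assigned item into its bin.
>      - Close each class that received fewer than $t/4$ items. A bin that has grown by a factor of at least $g$ in this pass is *full* and closes all its classes.

> **Algorithm 3: Grow$(j)$**
> 1. If $j=0$, repeat the following step $K_0^{10}$ times: merge a maximal matching of the close pairs whose size ratio is at most $K_0^9$.
> 2. If $j>0$, run Sweep$(K_j)$, then Grow$(j-1)$, then Grow$(j-1)$ again.

To run Grow on one machine, we represent a capacity $t$ by $t$ *slots*, each adjacent to all eligible items of its class. Any maximal matching of items to slots is then saturating. The machine computes every matching greedily in a random edge order.

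> **Algorithm 4: Contract$(H,M)$**
> 1. If $M\le S$, send $H$ to one machine, merge dense pairs until none remains, and return.
> 2. Choose $j$ as in Appendix A.5. Run Sweep$(K_J),\dots,$ Sweep$(K_{j+1})$ on the whole graph.
> 3. If $M<2^{\Lambda^3}S$, run Grow$(j)$ on the whole graph and return.
> 4. Send each group to one of $q=\lceil\sqrt{M/S}\rceil$ machines, independently and uniformly. Each machine runs Grow$(j)$ on its groups. Keep the best of $O(\log n)$ independent trials, measured by the number of dense pairs left.

### 2.1 Theoretical Analysis

We state the main lemmas here and prove them in Appendix A. The first shows that it suffices to control dense pairs.

**Lemma 2.1.** *Suppose that at most $M$ pairs exceed $\theta$ when a phase starts, and that each call to Contract leaves at most $M'/\Lambda$ dense pairs. Then at most $M'$ pairs exceed $\theta+\eta U/\Lambda^4$ when the phase ends.*

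**Lemma 2.2.** *For a suitable $T=O(\Lambda)$ and every $K\in\{K_1,\dots,K_J\}$, the following hold in Sweep$(K)$.*

1. *All merges are safe, and an item joins only a bin more than $K$ times its size.*
2. *The capacities of a bin $A$ sum to at most $\min(|A|,gK^{10})$.*
3. *All classes are closed at the end of each pass.*

Call two disjoint groups a *thin* pair if they are dense but are joined by fewer than $K_j/4$ edges of $H$. At most $4M/K_j$ dense pairs of a partition are not thin, so we need only bound the thin ones.

Let $V$ be the set of groups after Line 2 of Contract. For $P\subseteq V$, let $f(P)$ be the set of groups obtained by running Grow$(j)$ on $P$.

**Lemma 2.3.** *For every $P\subseteq V$ and every choice of the matchings and saturating assignments, $f(P)$ contains no thin pair.*

**Lemma 2.4.** *Let $R=K_j^{c_1\Lambda^2}$ for a sufficiently large constant $c_1$. The random edge orders can be drawn from one common table so that, for all $P\subseteq V$ and $v\in V\setminus P$,*
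$$\mathbb E\,|f(P+v)\,\triangle\,f(P)|^2\le2R^2.$$

These two lemmas control the pairs across machines.

**Lemma 2.5.** *A trial in Line 4 of Contract leaves at most $nqR^2$ thin pairs in expectation.*

**Lemma 2.6.** *With high probability, Contract$(H,M)$ makes only safe merges and leaves at most $M'/\Lambda$ dense pairs. It takes $O(\Lambda^5)$ rounds if $M<2^{\Lambda^3}S$, and $O(\Lambda^3)$ rounds otherwise.*

A layer has $O(\Lambda^3)$ phases of $\Lambda$ calls each, and only two phases have $M<2^{\Lambda^3}S$. This gives $O(\Lambda^7)$ rounds per layer.

### 2.2 Lower Bound

Theorem 1.3 is proved in Appendix B by a reduction from the monotone circuit value problem. The reduction of [1] for exact HAC decides gates by tiny weight differences, which an approximate run may ignore. We instead encode the value of a gate by whether its vertex is still a singleton.

A single layer is also at least as hard as bipartite maximal matching. In a bipartite graph with unit weights, a merged edge has similarity at most $1/2$ to any singleton or other merged edge. So for $\epsilon<1$, every $(1+\epsilon)$-approximate run begins with a maximal matching. The best known bound for that problem with our memory is $O(\log\log n)$ rounds [11].

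### 2.3 Algorithm Implementation

Steps on the whole graph use the following result.

**Fact 2.7** ([11], degree reduction lemma). *In a graph with $n$ vertices, $m$ edges and maximum degree $\Delta$, one can find with high probability, in $O(1)$ MPC rounds, a matching whose removal leaves maximum degree $\Delta^{1-\Omega(1)}$. This uses $O(n/\Delta^{\Omega(1)})$ words per machine and $O(m+n)$ words in total.*

This gives a maximal matching in $O(\Lambda)$ rounds with memory $O(S)$. First apply Fact 2.7 until the degree is polylogarithmic. Then run $O(\Lambda)$ rounds of the Israeli–Itai algorithm [15], each of which removes a constant fraction of the edges in expectation. The best of $O(\log n)$ runs leaves at most $S$ edges with high probability, and one machine finishes.

The full slot graph may be too large to store, so we sample it.

**Lemma 2.8.** *With high probability, a step of Sweep on the whole graph takes $O(\Lambda)$ rounds and $\tilde O(M+n)$ total memory.*

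## 3 Conclusion

We have shown that a layer of approximate average-linkage HAC can be processed in $\mathrm{poly}(\log\log n)$ rounds, and the whole dendrogram in a near-logarithmic number of rounds. Two questions remain open: whether the same holds with $n^\delta$ memory per machine, and whether many layers can be processed at once. Our constants are large, and we have not evaluated the algorithm experimentally.

## A Missing Details and Proofs

### A.1 Phases and Sweeps

**Proof of Lemma 2.1.** Call $\mathcal W(A,B)-\theta$ the *excess* of a pair. Consider a pair with positive excess $e$ after some call to Contract. Its excess is a weighted average of the excesses of its node pairs, and non-edges of $H$ have nonpositive excess. So if the pair is not dense, one of its node pairs has excess greater than $e/(1-\eta)$. That node pair is a pair of clusters from before the call.

Start from a final pair with excess above $\eta U/\Lambda^4$, and go backwards through the calls in this way. If we never meet a dense pair, we reach an excess above $\eta U/(\Lambda^4(1-\eta)^\Lambda)\ge2U$, which is impossible. Hence the final pair contains a dense pair left by one of the $\Lambda$ calls. Distinct final pairs contain distinct such pairs. ∎

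**Proof of Lemma 2.2.** Consider a bin $A$ of level $\ell$ with $o\ge1$ open classes. An item of class $c$ has size less than $2^{c+1}$. For open classes, $2^{c+1}\le K^{\ell-\delta+2}\le|A|/K$. This gives the size claim in part 1. It also shows that every capacity is at least $\lfloor\eta K/(2\kappa)\rfloor\ge1$.

In one step, $A$ absorbs total size at most $\eta|A|$. Merging its items one at a time, each merge therefore has density at least $(1-2\eta)/(1+\eta)\ge1-3\eta$.

The capacities sum to at most $|A|/K^{\ell-\delta}$. Since $A$ is not full, $|A|<gK^{\ell+2}$, which gives part 2.

For part 3, suppose that at least half of the open classes receive at least a quarter of their capacity. Rounding down at most halves a capacity, so $A$ absorbs total size at least
$$\frac o2\cdot\frac14\cdot\frac{\eta|A|}{4o}=\frac{\eta|A|}{32}.$$
This happens $O(\log g)$ times before $A$ is full. In every other step, more than half of the open classes close, and this happens $O(\log\kappa)$ times. Both counts are $O(\Lambda)$. ∎

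### A.2 No Thin Pairs Within a Part

**Proof of Lemma 2.3.** Consider the execution consisting of Line 2 of Contract followed by Grow$(j)$ on $P$. Let $A,B\in f(P)$ be dense. Call a pair of nodes $(a,b)\in A\times B$ *steady* if

1. the groups containing $a$ and $b$ are close at the start of every step, and
2. neither node belongs, at the start of a pass, to a bin that becomes full in that pass.

*Many pairs are steady.* Choose $a\in A$ and $b\in B$ independently, with probabilities proportional to their sizes. At each time, the products of current groups partition $A\times B$, and these partitions are nested. The inclusion-maximal products that are not close are therefore disjoint. In each of them, non-edges have a share of more than $2\eta$, while in $A\times B$ their share is at most $\eta$. So condition 1 fails with probability at most $1/2$.

In a given pass, the bins inside $A$ that become full end up disjoint, and each is at least $g$ times its initial size. So $a$ starts the pass in such a bin with probability at most $1/g$, and likewise for $b$. The execution has $(J-j)+(2^j-1)\le\log n$ sweeps of 12 passes each. So condition 2 fails with probability at most $24\log n/g=1/4$. Hence $(a,b)$ is steady with probability at least $1/4$.

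*Steady pairs grow.* Fix a steady pair. Its *ratio* is the larger size of its two current groups divided by the smaller. Its *growth* over an interval is the factor by which the product of the two sizes increases. The ratio changes by a factor of at most the growth.

**Claim 1.** If the ratio lies in $[K^3,K^8]$ when Sweep$(K)$ starts, the growth during the sweep is at least $K$.

Suppose not. By Lemma 2.2, neither group is ever absorbed as an item, so both keep their levels. Neither group sits out, since it has grown by a factor of less than $K$. The levels differ by some $\delta\in\{3,\dots,8\}$. Thus in some pass with this $\delta$, the larger group is a bin and the smaller is an item whose class is open at that bin. While the class is open, the item is eligible and stays unassigned. Since the assignments are saturating, the class closes only when the bin becomes full. All classes close by the end of the pass, which contradicts condition 2.

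**Claim 2.** If the ratio is at most $K_i^8$ when Grow$(i)$ starts, the growth during it is at least $K_i$.

Suppose not, and use induction on $i$. For $i=0$, the ratio stays below $K_0^9$. So in every step one of the two groups is matched, and it grows by a factor of at least $1+K_0^{-9}$. After $K_0^{10}$ steps the growth exceeds $K_0$, a contradiction.

For $i>0$, Claim 1 shows that the initial ratio is less than $K_i^3$. It therefore stays below $K_i^4=K_{i-1}^8$. Each of the two recursive calls then gives growth at least $K_{i-1}$, for a total of at least $K_i$. This contradiction proves Claim 2.

Now suppose that the growth over the whole execution is less than $K_j$. Initially the ratio is at most $n\le K_J^8$. If it is at most $K_i^8$ when Sweep$(K_i)$ starts in Line 2, then by Claim 1 it is less than $K_i^3$. So it is less than $K_i^4=K_{i-1}^8$ afterwards. Hence the ratio is at most $K_j^8$ when Grow$(j)$ starts, and Claim 2 gives a contradiction.

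Every steady pair therefore has $|A||B|\ge K_j|a||b|$, so it is chosen with probability at most $1/K_j$. It follows that there are at least $K_j/4$ steady pairs. Each is an edge of $H$, by condition 1 at the first step. ∎

### A.3 Sensitivity

We use the following theorem of Fischer and Noever [12]. Order the vertices of an $N$-vertex graph randomly. In each round, select all remaining vertices that precede their remaining neighbors, and delete them and their neighbors. For any constant $b$, this ends in $O(\log N)$ rounds with probability $1-N^{-b}$. We apply it to line graphs, padded to $n^2$ vertices.

**Lemma A.1.** *Fix a graph with at most $n$ vertices and a vertex $v$, and give the edges independent uniform ranks. With probability $1-n^{-10}$, deleting $v$ changes at most $\lambda=O(\log n)$ edges of the greedy matching.*

*Proof.* Let $D$ be the symmetric difference of the two greedy matchings. Its components are paths and cycles, and $v$ has degree at most one in $D$. An edge of $D$ not containing $v$ was rejected in one of the runs, so it is adjacent to an edge of $D$ of lower rank. Hence $D$ is empty or is a single path $e_1,e_2,\dots$ that starts at $v$ and has increasing ranks. Its odd edges belong to the original matching.

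For odd $i$, the parallel process can select $e_{i+2}$ only after $e_{i+1}$ is deleted. That requires $e_i$ or $e_{i+2}$ to have been selected. So $e_{i+2}$ is selected in a later round than $e_i$, and the path has length $O(\log n)$. ∎

**Proof of Lemma 2.4.** The *state* of a group is its set of nodes. During a sweep, it also includes the group's level, its role in the pass, its size at the start of the pass, and its open classes.

In each step, a state contributes at most $\sigma$ vertices to the graph being matched. Here $\sigma=1$ in Grow$(0)$, and $\sigma=gK_i^{10}$ in Sweep$(K_i)$. By Lemma 2.2, this graph has at most $n$ vertices. Name each vertex by its state and its slot, if any. Adjacency of two vertices depends only on their names. The common table contains an independent uniform rank for every step and every pair of names.

Run Grow$(j)$ on $P$ and on $P+v$ with this table. Let $D$ be the number of states present in exactly one run, so initially $D=1$. Updates between steps apply the same function to each state and cannot increase $D$.

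In a step, one run's graph is obtained from the other's by at most $\sigma D$ vertex deletions and insertions, with the deletions done first. The intermediate graphs do not depend on the ranks of this step. By Lemma A.1, with high probability the two matchings differ in at most $\lambda\sigma D$ edges.

A new state is determined by the old states that were merged to form it. It appears in both runs if those old states appear in both and meet no edge on which the matchings differ. Each such edge meets at most two new states in each run. So the new value of $D$ is at most $D+4\lambda\sigma D\le5\lambda\sigma D$.

Grow$(j)$ has $O(2^j)$ steps inside Grow$(0)$, and $O(2^{j-i}\Lambda)$ steps inside sweeps with parameter $K_i$. Since $j\le\Lambda$, at the end
$$\log D\le O(2^j\Lambda)+\sum_{i=1}^jO(2^{j-i}\Lambda)\cdot O(\Lambda+2^i)=O(2^j\Lambda^2).$$
Thus $D\le R$, except with probability at most $n^{-5}$. In all cases $D\le2n$, so $\mathbb E D^2\le R^2+1\le2R^2$. ∎

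### A.4 Pairs Across Parts

**Proof of Lemma 2.5.** Different parts read disjoint entries of the table. We may therefore assume that all machines use the same table.

For $P,Q\subseteq V$, possibly overlapping, let $F(P,Q)$ be the number of thin pairs in $f(P)\times f(Q)$. By Lemma 2.3, $F(P,P)=0$.

Let $p=1/q$, and consider two ways of placing a group $v\in V$:

- *together*: in both $P$ and $Q$ with probability $p$, and otherwise in neither;
- *apart*: only in $P$ with probability $p$, only in $Q$ with probability $p$, and otherwise in neither.

If all groups are placed together, then $P=Q$ and $F=0$. If all are placed apart, $(P,Q)$ is distributed as two parts of the partition. Switch the groups from the first rule to the second, one at a time. With $P,Q$ now denoting the placement of the other groups, switching $v$ increases $\mathbb EF$ by
$$p\,\mathbb E\big[F(P+v,Q)+F(P,Q+v)-F(P+v,Q+v)-F(P,Q)\big].$$
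The expression in brackets equals
$$-\sum_{(A,B)\text{ thin}}\big(\mathbf 1_{f(P+v)}-\mathbf 1_{f(P)}\big)(A)\cdot\big(\mathbf 1_{f(Q+v)}-\mathbf 1_{f(Q)}\big)(B).$$
This is at most $|f(P+v)\triangle f(P)|\cdot|f(Q+v)\triangle f(Q)|$. By Cauchy–Schwarz and Lemma 2.4, its expectation is at most $2R^2$.

So two parts have at most $2npR^2$ thin pairs between them in expectation. Summing over fewer than $q^2/2$ pairs of parts proves the lemma. ∎

### A.5 Implementation and Proof of Theorem 1.1

**Proof of Lemma 2.8.** Give a class of capacity $t$ only $s=\lceil t/2\rceil$ slots. Join each eligible item to $r=O(\log n)$ of them, chosen independently at random. The resulting graph has at most $n$ vertices and $rM$ edges. Compute a maximal matching of it.

Call a class *underfilled* if fewer than $s/2$ of its slots are matched. Assign each unmatched item to an underfilled class for which it is eligible, if there is one. A class with an eligible item still unassigned is then not underfilled, so it has at least $s/2\ge t/4$ items.

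It remains to check the capacities. An unmatched item has all its choices among the matched slots. Consider the event that some $s$ eligible items have all their choices within some set of fewer than $s/2$ slots. Its probability is at most $2^sn^s2^{-rs}$, an arbitrarily small inverse polynomial in $n$. So with high probability, every underfilled class has at most $s-1$ matched items and receives at most $s-1$ more. Its total is at most $2s-2\le t$. ∎

**Proof of Lemma 2.6.** All merges are safe, by Lemma 2.2 and the definitions of the other merges. Let $x=M/S$. The case $x\le1$ is immediate.

Suppose $1<x<2^{\Lambda^3}$. Choose the least $j$ with $K_j\ge4\Lambda x$. Then $2^j=O(\Lambda^3)$ and $j\le J$. There are $O((J+2^j)\Lambda)=O(\Lambda^4)$ steps, each taking $O(\Lambda)$ rounds. By Lemma 2.3 with $P=V$, at most $4M/K_j\le S/\Lambda$ dense pairs remain.

Suppose $x\ge2^{\Lambda^3}$. Choose the largest $j$ with $K_j^{2c_1\Lambda^2+1}\le x^{1/4}$, that is, with $R^2K_j\le x^{1/4}$. Such a $j$ exists for large $n$, and $j\le J$. Its maximality gives $K_j\ge x^{2c_0/\Lambda^2}$ for a suitable constant $c_0>0$. By Lemma 2.5, the expected number of thin pairs is at most
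$$nqR^2\le M\cdot\frac{2R^2\log^Cn}{\sqrt x}\le\frac M{K_j}.$$
So a trial leaves at most $5M/K_j$ dense pairs in expectation. With high probability, the best trial leaves at most $10M/K_j$. This is at most $M'/\Lambda$, because $x^{c_0/\Lambda^2}\ge2^{c_0\Lambda}\ge10\Lambda$. Line 2 takes $O(J\Lambda^2)=O(\Lambda^3)$ rounds, and Line 4 takes $O(1)$ rounds.

We check that the parts fit in memory. The pairs of positive density form a graph on $V$ with at most $M$ edges and degrees at most $n$. By Chernoff bounds, with high probability:

- each part has $O(n/q+\log n)$ groups, of total degree $O(M/q+n\log n)$;
- each group $v$ has $O(\deg(v)/q+\log n)$ neighbors in each part.

Each part therefore spans $O(M/q^2+(n\log n)/q+\log^2n)=O(S)$ edges. These edges, with their densities, determine the run of Grow. The slot edges need not be stored, since random greedy matching can be simulated by repeatedly sampling a uniform remaining edge, using only the counts of free slots. The trials use $\tilde O(M+n)$ words in total. ∎

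**Proof of Theorem 1.1.** Consider one layer. By Lemmas 2.1 and 2.6, at most $M$ pairs exceed $\theta$ throughout each phase. While $M\ge2^{\Lambda^3}S$, a phase multiplies $\log(M/S)$ by $1-c_0/\Lambda^2$. There are thus $O(\Lambda^3)$ such phases, each taking $O(\Lambda^4)$ rounds. At most two further phases follow, each taking $O(\Lambda^6)$ rounds.

The layer therefore takes $O(\Lambda^7)$ rounds and has fewer than $\Lambda^4$ phases. When it ends, no similarity exceeds $\theta\le(1-\eta)U$.

Order the merges by step, and within a step by machine and by bin. Each merge has similarity at least $(1-3\eta)(1-2\eta)U\ge U/(1+\epsilon)$, while the current maximum is at most $U$. So the run is $(1+\epsilon)$-approximate.

After $O(1+\log(\mathcal W_{\max}/\tau))$ layers, all similarities are below $\tau$. Each layer makes at least one merge, so a union bound over at most $n$ layers bounds the failure probability. Finally, every positive similarity is at least the smallest edge weight divided by $n^2$. Taking this value as $\tau$ gives the whole dendrogram. ∎

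### A.6 Metrics

Write $\operatorname{dist}(A,B)$ for the average distance between distinct clusters, and set $\operatorname{dist}(A,A)=0$. Averaging the triangle inequality shows that this is a metric on clusters.

In a layer, let $U$ be the smallest distance between clusters. Start with $\theta=(1+2\eta)U$, and decrease it by $\eta U/\Lambda^4$ in each phase. Let $H$ contain the pairs at distance less than $\theta$. Contract is unchanged, and Lemma 2.1 holds with the excess defined as $\theta-\operatorname{dist}(A,B)\le2U$.

The only new issue is that the few non-edges of a safe merge might be very long. The next lemma shows that they contribute little.

**Lemma A.2.** *Every merge made by Contract has average distance at most $(1+31\sqrt{3\eta})\,\theta$.*

*Proof.* Random nodes are drawn in proportion to their sizes. Let $Z$ be a group formed during the call. Any two distinct nodes of $Z$ were joined by a unique merge, and that merge was safe. So two independent nodes of $Z$ are equal or adjacent in $H$ with probability at least $1-3\eta$. Hence some node $c_Z\in Z$ is within distance $\theta$ of a $1-3\eta$ share of $Z$. Call that share the *ball* of $Z$. For a single node, take $c_Z$ to be the node itself.

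If $Z$ is formed from $A$ and $B$, an edge of $H$ joins their balls, because $(1-3\eta)^2>3\eta$. So $\operatorname{dist}(c_A,c_B)\le3\theta$. Also, the ball of $Z$ meets the ball of the larger child. Thus both $c_A$ and $c_B$ lie within $5\theta$ of $c_Z$.

Let $\rho(Z)=(\mathbb E_{a\in Z}\operatorname{dist}(a,c_Z)^2)^{1/2}$. We show by induction that $\rho(Z)\le14\theta$. Consider the maximal descendants $Y$ of $Z$ in the merge tree with $\operatorname{dist}(c_Y,c_Z)>2\theta$. By maximality, $\operatorname{dist}(c_Y,c_Z)\le7\theta$. Their balls avoid the ball of $Z$, so together they hold a share of at most $3\eta/(1-3\eta)\le1/4$ of $Z$. Every other node lies within $2\theta$ of $c_Z$. By Minkowski's inequality,
$$\rho(Z)\le7\theta+\Big(\sum_Y\frac{|Y|}{|Z|}\rho(Y)^2\Big)^{1/2}\le14\theta.$$

For a merge of $A$ and $B$, the distance between random nodes $a\in A$ and $b\in B$ therefore has root mean square at most $14\theta+3\theta+14\theta=31\theta$. It is less than $\theta$ except with probability at most $3\eta$. Cauchy–Schwarz gives the lemma. ∎

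**Proof of Theorem 1.2.** By Lemma A.2, every merge in a layer has distance at most $(1+31\sqrt{3\eta})(1+2\eta)U\le(1+\epsilon)U$. The current minimum is always at least $U$. Each layer raises the minimum by a factor of at least $1+\eta$, so $O(\log n)$ layers suffice. The round and memory bounds are those of Theorem 1.1 with $m=n^2$. ∎

## B Parallel Hardness of Approximate HAC

**Construction.** A *NOR network* has $N$ gates in levels $0,\dots,D$, with wires between consecutive levels. A gate has value 1 exactly when none of its inputs has value 1. In particular, a gate without inputs has value 1. We require that the wires between any two consecutive levels form components of at most three gates.

Evaluating such networks is $\mathsf P$-hard. Indeed, each of the following operations takes two levels and respects the requirement:

- AND is two negations followed by a NOR.
- OR is a NOR followed by a negation.
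- Carrying or duplicating a value is a double negation on each branch.

So any instance of the monotone circuit value problem [16] can be laid out as a NOR network in logarithmic space, with its output at level $D$.

Fix an integer $\Gamma>6\alpha$. Let $z=4\Gamma^3N$ and $w_s=\Gamma^{2D+3-s}$. The graph has one vertex for each gate and a set $Z$ of $z$ further vertices, with these edges:

1. Each wire from level $\ell$ to level $\ell+1$ has weight $w_{2\ell}$.
2. Each gate at level $\ell<D$ is joined to a fixed vertex of $Z$ with weight $zw_{2\ell+1}$.
3. The vertices of $Z$ form a path, whose edges have $\Gamma z^2$ times the largest other weight.

Every $\alpha$-approximate run first unites $Z$. Call the cluster containing $Z$ the *sink*. From then on its size lies in $[z,2z]$.

**Lemma B.1.** *For each $\ell\le D$, every $\alpha$-approximate run reaches a clustering in which the sink consists of $Z$, all gates below level $\ell$, and the gates of level $\ell$ with value 0. All other gates are singletons.*

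*Proof.* The case $\ell=0$ holds once $Z$ is united. Assume the lemma for some $\ell<D$. The level-$\ell$ gates of value 1, together with their outgoing wires, form components that we call *blocks*. Each block has at most three gates, and each gate has at most four wires.

As long as every further merge has been inside a block, or between a whole block and the sink, the following hold.

- A block that is not yet united contains two clusters of similarity at least $w_{2\ell}/2$.
- A united block outside the sink has similarity at least $w_{2\ell+1}/6$ to the sink.
- Any cluster has similarity at most $w_{2\ell+1}+4w_{2\ell-2}/z\le2w_{2\ell+1}$ to the sink. If it has no gate of level $\ell$, the bound improves to $w_{2\ell+3}+4w_{2\ell}/z\le w_{2\ell+2}$.
- Two clusters outside the sink that do not lie in a common block have similarity at most $w_{2\ell+2}$.

Since $\Gamma>6\alpha$, the run must first unite every block and then merge every block into the sink. The gates of level $\ell+1$ in blocks are exactly those with an input of value 1, that is, those of value 0. ∎

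**Proof of Theorem 1.3.** If the output gate has value 0, its first merge is inside its block, with a cluster disjoint from $Z$. If it has value 1, it is still a singleton when all its neighbors lie in the sink. Its first merge, if there is one, is then with the sink. So every $\alpha$-approximate dendrogram reveals the output of the circuit. The graph has $O(N)$ vertices and integer weights of $O(D+\log N)$ bits, and it can be built in logarithmic space. ∎
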